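\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{url}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\wh}{\widehat}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{A layer cake proof of the vector-valued Pitt inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dom\'inguez and Veraar on Pitt's
inequality for functions with values in a Banach space of Fourier type $p_0$.
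One computation, based on the layer cake formula and H\"older's inequality,
treats the interior and the limiting parameters together. It needs no
interpolation theorem, rearrangement, Hardy inequality or fractional integral.
For $p_0<2$ the original statement includes two segments of limiting exponents
on which the inequality is false. We show this by examples in $\ell^p$-spaces,
and so obtain the exact range of the theorem.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Pitt's inequality \cite{Pitt37,Stein56} describes how the Fourier transform acts
on Lebesgue spaces with power weights. For scalar functions it states that
\[
\|\wh f\|_{L^q(\R^d,|\cdot|^{-\gamma q})}\le C\|f\|_{L^p(\R^d,|\cdot|^{\beta p})}
\]
whenever
\begin{equation}\label{eq:param}
1<p\le q<\infty,\qquad \beta\ge0,\qquad 0\le\gamma<\tfrac dq,\qquad
\beta-\gamma=d\big(1-\tfrac1p-\tfrac1q\big).
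\end{equation}
The choice $\beta=\gamma=0$ gives the Hausdorff--Young inequality, and the choice
$p=q$, $\beta\gamma=0$ gives the inequalities of Hardy and Littlewood.

For functions with values in a Banach space $X$, the Hausdorff--Young inequality
with exponent $p_0$ is a restriction on $X$, which Peetre \cite{Pee69} introduced
and which is called Fourier type $p_0$. Rozendaal and Veraar \cite{RV18} asked
which spaces satisfy
\begin{equation}\label{eq:Pitt}
\|\wh f\|_{L^q(\R^d,|\cdot|^{-\gamma q};X)}
\le C\|f\|_{L^p(\R^d,|\cdot|^{\beta p};X)},
\end{equation}
and Dom\'inguez and Veraar \cite[Theorem 1.1]{DV} gave sufficient conditions in
terms of Fourier type. The purpose of this paper is to prove their theorem
directly from the definition. With its limiting case corrected, it reads as
follows.

\begin{theorem}\label{thm:main}
Let $p_0\in(1,2]$, let $p,q,\beta,\gamma$ satisfy \eqref{eq:param}, and put
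\[
\gamma_0=\max\Big\{0,\,d\Big(\tfrac1{\min\{p,p_0\}}+\tfrac1q-1\Big)\Big\}.
\]
\begin{enumerate}[\upshape(a)]
\item If $\gamma>\gamma_0$, then \eqref{eq:Pitt} holds for every $X$ of Fourier
type $p_0$.
\item The same is true for $\gamma=\gamma_0$, provided that $p<p_0$, or $q>p_0'$,
or $(p,q)=(p_0,p_0')$.
\item In every other case \eqref{eq:Pitt} fails for at least one of the spaces
$\ell^{p_0}$ and $\ell^{p_0'}$, both of which have Fourier type $p_0$.
\end{enumerate}
\end{theorem}

Part (a) is exactly the first assertion of \cite[Theorem 1.1]{DV}. The second
assertion made there is that $\gamma=\gamma_0$ is allowed in each of the cases
\begin{enumerate}[(i)]
\item $p_0\ne2$ and $p=q\in(1,p_0)\cup(p_0',\infty)$;
\item $p_0=2$ and $p=q$;
\item $p<q$ and $p\in(1,p_0]\cup[p_0',\infty)$;
\item $p_0<p<p_0'\le q$.
\end{enumerate}
This list consists of the pairs $(p,q)$ in (b) together with the two segments
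\begin{equation}\label{eq:segments}
p=p_0<q<p_0'\qquad\text{and}\qquad p_0<p<q=p_0',
\end{equation}
which belong to (iii) and (iv), respectively, and are empty if $p_0=2$.
\emph{On these segments the assertion is false}, by (c); see also Remark
\ref{rem:gap}. Thus we disprove the original statement on \eqref{eq:segments} and
prove all the rest of it. Our references to \cite{DV} are to the arXiv text, which
we have not compared with the journal version.

The case distinctions disappear if one defines $r$ by
\begin{equation}\label{eq:r}
\frac1r=\frac1p+\frac\beta d=\frac1{q'}+\frac\gamma d .
\end{equation}
The second equality is the scaling relation in \eqref{eq:param}, and $\gamma<d/q$
means that $r>1$. Apart from the case $(p,q)=(p_0,p_0')$, $\beta=\gamma=0$, which
is the definition of Fourier type, (a) and (b) together say that \eqref{eq:Pitt}
holds when $r<p_0$.

Let us compare with earlier proofs. In \cite{DV} the parameters are divided among
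four theorems. Their proofs use Paley and Hardy--Littlewood (co)type, real and
complex interpolation of Bochner spaces, the Stein--Weiss theorem on fractional
integrals, and duality between $X$ and $X^*$. In the scalar case, Stein
\cite{Stein56} argues by interpolation, and Beckner \cite[Appendix]{Beck08}
combines rearrangement, convolution estimates and complex interpolation. The
method now standard is that of Calder\'on \cite{Cal66}; see \cite{JT71,BH03} and
the recent account in \cite{ST25}. It also applies to $X$-valued functions, and
gives the shortest alternative to our proof that we know, namely the chain of
Lorentz spaces
\[
L^p(|\cdot|^{\beta p};X)\hookrightarrow L^{r,p}(X)\xrightarrow{\ \F\ }L^{r',p}(X)
\hookrightarrow L^{r',q}(X)\hookrightarrow L^q(|\cdot|^{-\gamma q};X).
\]
Here the outer embeddings come from rearrangement inequalities, and the main work
lies in the arrow $\F$, which is the off-diagonal Marcinkiewicz theorem of
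Calder\'on and Hunt \cite{Cal66,Hunt66}. That theorem is proved by a pointwise
bound for decreasing rearrangements and two Hardy inequalities, or else by dyadic
decomposition and a discrete convolution estimate \cite{Tao}.

Our proof avoids these steps. We pair $\|\wh f(\cdot)\|_X$ with a scalar function
$g$ and write both $f$ and $g$ as layer cakes. This leaves a double integral over
the two heights, whose variables are separated by the inequality
\begin{equation}\label{eq:max}
a^{1/p}b^{1/q'}\le\max\{a,b\}^{1/p+1/q'}\le\max\{a,b\},
\qquad a,b\in[0,1],\quad p\le q .
\end{equation}
The two resulting integrals are evaluated exactly by a change of variables.

Several of the ideas involved are borrowed. Testing an operator on sets goes back
to Stein and Weiss \cite{SW59}, and bounding the bilinear form by the smaller of
two such estimates is how Tao \cite{Tao} presents real interpolation. Lieb and
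Loss \cite[Theorem 4.3]{LL01} prove the Hardy--Littlewood--Sobolev inequality by
using layer cakes and splitting a double integral into two parts, each controlled
by one of the functions. Example \ref{ex:one} is a Euclidean version of an example
in \cite{DV}. What we add is the use of \eqref{eq:max} on the weighted
distribution functions, for which we know no earlier reference, and the correction
of the limiting case.

The remaining sections have the following contents.
\begin{itemize}
\item Section \ref{sec:prel} fixes the definitions and records two estimates for
sets.
\item Section \ref{sec:Pitt} proves parts (a) and (b) of Theorem \ref{thm:main},
and their analogues on $\T^d$ and $\Z^d$.
\item Section \ref{sec:examples} proves part (c).
\end{itemize}

\subsection*{Notation}
Throughout, $X$ is a nonzero complex Banach space and $1/p+1/p'=1$. We write $|E|$
for the Lebesgue measure of $E\subseteq\R^d$, $B_R$ for the open ball of radius
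$R$ about the origin, and $\T^d=[-\frac12,\frac12]^d$. The relation $A\eqsim B$
means that $A/B$ lies between two positive constants.

\section{Preliminaries}\label{sec:prel}

\subsection{Function spaces and Fourier type}
For a weight $w$, the space $L^p(\R^d,w;X)$ consists of the strongly measurable
$f:\R^d\to X$ for which the norm $(\int\|f(x)\|_X^p\,w(x)\ud x)^{1/p}$ is finite.
For $f\in L^1(\R^d;X)$ we put
\[
\F f(\xi)=\wh f(\xi)=\int_{\R^d}f(x)e^{-2\pi i x\cdot\xi}\ud x .
\]
The space $X$ has \emph{Fourier type} $p_0\in(1,2]$ if there is an $M>0$ such that
\begin{equation}\label{eq:type}
\|\wh f\|_{L^{p_0'}(\R^d;X)}\le M\|f\|_{L^{p_0}(\R^d;X)},
\qquad f\in L^1(\R^d;X)\cap L^{p_0}(\R^d;X).
\end{equation}
By density it is equivalent to require this for Schwartz functions only.

We prove \eqref{eq:Pitt} for all integrable $f$ in
$L^p(\R^d,|\cdot|^{\beta p};X)$. Such functions are dense in that space, so $\F$
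then extends to a bounded operator on all of it.

\subsection{Technical estimates}
The first lemma is a crude form of the bathtub principle: a large set cannot stay
close to the origin.

\begin{lemma}\label{lem:weight}
Let $1\le u<\infty$, $\alpha\ge0$ and $\frac1r=\frac1u+\frac\alpha d$. Then, for
every measurable $E\subseteq\R^d$,
\[
|E|^{1/r}\le 2^{1/r}|B_1|^{\alpha/d}\Big(\int_E|x|^{\alpha u}\ud x\Big)^{1/u}.
\]
\end{lemma}

\begin{proof}
By monotone convergence we may assume $0<|E|<\infty$. Choose $R$ with
$|B_R|=|E|/2$. At least half of $E$ lies outside $B_R$, so
\[
\int_E|x|^{\alpha u}\ud x\ge R^{\alpha u}\,\frac{|E|}2
=|B_1|^{-\alpha u/d}\Big(\frac{|E|}2\Big)^{u/r}. \qedhere
\]
\end{proof}

The second lemma is the only place in the proof of Theorem \ref{thm:Pitt} where
Fourier type is used.

\begin{lemma}\label{lem:sets}
Assume \eqref{eq:type}, and put $\varphi(\tau)=\min\{\tau,M\tau^{1/p_0}\}$ for
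$\tau\ge0$. Let $E,F\subseteq\R^d$ have finite measure, and let $h:\R^d\to X$ be
strongly measurable with $\|h(\cdot)\|_X\le\ind_E$. Then
\[
\int_F\|\wh h(\xi)\|_X\ud\xi\le\varphi(|E||F|).
\]
\end{lemma}

\begin{proof}
Since $\|\wh h(\xi)\|_X\le|E|$, the integral is at most $|E||F|$. By H\"older's
inequality and \eqref{eq:type}, it is also at most
$|F|^{1/p_0}\|\wh h\|_{L^{p_0'}(\R^d;X)}\le M(|E||F|)^{1/p_0}$.
\end{proof}

\section{Pitt's inequality under Fourier type}\label{sec:Pitt}

We first prove the inequality in terms of the exponent $r$, and then translate the
result into the conditions of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:Pitt}
Let $X$ have Fourier type $p_0\in(1,2]$. Let $1<p\le q<\infty$ and
$\beta,\gamma\ge0$, and suppose that \eqref{eq:r} holds with $1<r<p_0$. Then
\eqref{eq:Pitt} holds.
\end{theorem}

\begin{proof}
Let $f\in L^1(\R^d;X)$ and let $g:\R^d\to[0,\infty)$ be measurable, with
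\[
\int_{\R^d}\|f(x)\|_X^p\,|x|^{\beta p}\ud x
=\int_{\R^d}g(\xi)^{q'}|\xi|^{\gamma q'}\ud\xi=1 .
\]
By homogeneity and the converse of H\"older's inequality for scalar functions, it
suffices to bound $I=\int_{\R^d}\|\wh f(\xi)\|_X\,g(\xi)\ud\xi$ independently of
$f$ and $g$.

\textsc{Step 1:} \emph{Level sets.} For $s,t>0$ let
$E_s=\{\|f(\cdot)\|_X>s\}$ and $F_t=\{g>t\}$, and put
\[
a(s)=s^p\int_{E_s}|x|^{\beta p}\ud x,\qquad
b(t)=t^{q'}\int_{F_t}|\xi|^{\gamma q'}\ud\xi .
\]
Chebyshev's inequality gives $a,b\le1$, and Tonelli's theorem gives
\begin{equation}\label{eq:ab}
\int_0^\infty a(s)\frac{\ud s}s=\frac1p,\qquad
\int_0^\infty b(t)\frac{\ud t}t=\frac1{q'} .
\end{equation}
By \eqref{eq:r}, Lemma \ref{lem:weight} applies to $E_s$ with
$(u,\alpha)=(p,\beta)$ and to $F_t$ with $(u,\alpha)=(q',\gamma)$. So both sets
have finite measure, and \eqref{eq:max} yields
\begin{equation}\label{eq:key}
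(|E_s||F_t|)^{1/r}\le c\,\frac{a(s)^{1/p}\,b(t)^{1/q'}}{st}
\le c\,\frac{\max\{a(s),b(t)\}}{st},
\end{equation}
where $c=4^{1/r}|B_1|^{(\beta+\gamma)/d}$.

\textsc{Step 2:} \emph{Layer cakes.} Let $f_s(x)=f(x)/\|f(x)\|_X$ on $E_s$ and
$f_s(x)=0$ elsewhere. Then $f=\int_0^\infty f_s\ud s$ and
$g=\int_0^\infty\ind_{F_t}\ud t$ pointwise. As
$\int_0^\infty|E_s|\ud s=\|f\|_{L^1(\R^d;X)}$ is finite, Fubini's theorem gives
$\wh f(\xi)=\int_0^\infty\wh{f_s}(\xi)\ud s$ for every $\xi$. Hence, by Lemma
\ref{lem:sets},
\[
I\le\int_0^\infty\!\!\int_0^\infty\!\!\int_{F_t}
\|\wh{f_s}(\xi)\|_X\ud\xi\ud s\ud t
\le\int_0^\infty\!\!\int_0^\infty\varphi(|E_s||F_t|)\ud s\ud t .
\]
Put $\Phi(v)=\varphi((cv)^r)$. Since $\varphi$ is nonnegative and increasing,
\eqref{eq:key} implies
\begin{equation}\label{eq:split}
I\le\int_0^\infty\!\!\int_0^\infty
\Big[\Phi\Big(\frac{a(s)}{st}\Big)+\Phi\Big(\frac{b(t)}{st}\Big)\Big]\ud s\ud t .
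\end{equation}

\textsc{Step 3:} \emph{Integration.} For every $A\ge0$ we have, by the
substitution $v=A/t$ if $A>0$,
\[
\int_0^\infty\Phi\Big(\frac At\Big)\ud t=KA,\qquad\text{where}\quad
K=\int_0^\infty\Phi(v)\frac{\ud v}{v^2}.
\]
The integral $K$ converges at $0$ because $\Phi(v)\le(cv)^r$ and $r>1$. It
converges at $\infty$ because $\Phi(v)\le M(cv)^{r/p_0}$ and $r<p_0$. Now
integrate the first term of \eqref{eq:split} first in $t$, and the second term
first in $s$. By \eqref{eq:ab},
\[
I\le K\int_0^\infty a(s)\frac{\ud s}s+K\int_0^\infty b(t)\frac{\ud t}t
=K\Big(\frac1p+\frac1{q'}\Big). \qedhere
\]
\end{proof}

\begin{remark}
Splitting the integral $K$ at the point where $(cv)^r=M^{p_0'}$ gives
$K=cM^{p_0'/r'}\big(\frac1{r-1}+\frac{p_0}{p_0-r}\big)$. Thus \eqref{eq:Pitt}
holds with
\[
C=8\,|B_1|^{(\beta+\gamma)/d}\,M^{p_0'/r'}
\Big(\frac1{r-1}+\frac{p_0}{p_0-r}\Big).
\]
This stays bounded as $\beta$ or $\gamma$ tends to $0$, as long as $r$ stays away
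from $1$ and $p_0$. The limiting cases therefore need no separate treatment.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}\,{\upshape(a), (b)}]
Let $m=\min\{p,q',p_0\}$. Then $\gamma_0=d(\frac1m-\frac1{q'})$, so that by
\eqref{eq:r}
\begin{equation}\label{eq:dict}
\gamma-\gamma_0=d\Big(\frac1r-\frac1m\Big).
\end{equation}
Recall that $r>1$. In case (a) we have $r<m\le p_0$. In case (b) we have $r=m$,
and $m<p_0$ if $p<p_0$ or $q>p_0'$. In all these situations Theorem
\ref{thm:Pitt} applies. Finally, if $\gamma=\gamma_0$ and $(p,q)=(p_0,p_0')$, then
$\beta=\gamma=0$ and \eqref{eq:Pitt} is \eqref{eq:type}.
\end{proof}

The same proof gives the versions on $\T^d$ and $\Z^d$, which are obtained in
\cite{DV} by a weighted transference principle.

\begin{corollary}
Let $X$ have Fourier type $p_0$, and let the parameters be as in Theorem
\ref{thm:main}\,{\upshape(a)} or {\upshape(b)}. Then, for $f\in L^1(\T^d;X)$ and
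finitely supported sequences $(x_n)_{n\in\Z^d}$ in $X$,
\begin{align*}
\|(\wh f(n))\|_{\ell^q(\Z^d,(|n|+1)^{-\gamma q};X)}
&\le C\|f\|_{L^p(\T^d,|\cdot|^{\beta p};X)},\\
\Big\|\xi\mapsto\sum_{n}e^{2\pi i n\cdot\xi}x_n
\Big\|_{L^q(\T^d,|\cdot|^{-\gamma q};X)}
&\le C\|(x_n)\|_{\ell^p(\Z^d,(|n|+1)^{\beta p};X)}.
\end{align*}
\end{corollary}

\begin{proof}
For $(p,q)=(p_0,p_0')$ and $\beta=\gamma=0$, each of the two inequalities is
equivalent to Fourier type $p_0$ by \cite[Proposition 2.4.20]{HNVW16}. Hence Lemma
\ref{lem:sets} holds for both transforms, with counting measure on $\Z^d$. Lemma
\ref{lem:weight} applies to subsets of $\T^d$ as it stands. For
$E\subseteq\Z^d$, applying it to $E+\T^d$ gives
\[
(\#E)^{1/r}\le C\Big(\sum_{n\in E}(|n|+1)^{\alpha u}\Big)^{1/u}.
\]
With these estimates the proof of Theorem \ref{thm:Pitt} is unchanged.
\end{proof}

\section{Extreme cases and examples}\label{sec:examples}

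In this section \eqref{eq:param} is in force and $r$ is given by \eqref{eq:r}. We
recall why $\ell^u=\ell^u(\Z^d)$ has Fourier type $p_0$ for $p_0\le u\le p_0'$.
Minkowski's inequality, used twice, and the scalar Hausdorff--Young inequality
give
\[
\|\wh f\|_{L^{p_0'}(\ell^u)}\le\|\wh f\|_{\ell^u(L^{p_0'})}
\le\|f\|_{\ell^u(L^{p_0})}\le\|f\|_{L^{p_0}(\ell^u)} .
\]
Let $(e_n)_{n\in\Z^d}$ be the unit vectors of $\ell^u$, and fix a nonzero
$\psi\in C_c^\infty(B_{1/2})$. All sums below run over $n\in\Z^d$ with
$1\le|n|\le N$, and the implied constants do not depend on $N$. We put
\[
L_N=\sum_n|n|^{-d},
\]
so that $L_N\to\infty$ as $N\to\infty$. Note that the balls $n+B_{1/2}$ are
disjoint, and that $|x|\eqsim|n|$ on $n+B_{1/2}$ for $n\neq0$.

The first example follows \cite[Remark 5.8]{DV}, where it is given on the torus
for $p>p_0$. It works equally well for $p=p_0$.

\begin{example}\label{ex:one}
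Suppose that $r>p_0$, or that $r=p_0$ and $\gamma>0$. Then \eqref{eq:Pitt} fails
for $X=\ell^{p_0'}$. Indeed, let
\[
f(x)=(\F^{-1}\psi)(x)\sum_n|n|^{-d/r'}e^{2\pi i n\cdot x}e_n,
\quad\text{so that}\quad
\wh f(\xi)=\sum_n|n|^{-d/r'}\psi(\xi-n)e_n .
\]
Since $d/r'+\gamma=d/q$, we have
\[
\|\wh f\|_{L^q(\R^d,|\cdot|^{-\gamma q};X)}\eqsim L_N^{1/q},\qquad
\|f\|_{L^p(\R^d,|\cdot|^{\beta p};X)}
\eqsim\Big(\sum_n|n|^{-dp_0'/r'}\Big)^{1/p_0'}.
\]
If $r>p_0$, the second quantity is bounded in $N$. If $r=p_0$, it is comparable to
$L_N^{1/r'}$, and $1/r'<1/q$ because $\gamma>0$. In both cases \eqref{eq:Pitt} is
violated for large $N$.
\end{example}

The second example is the dual of the first.

\begin{example}\label{ex:two}
Suppose that $r=p_0$ and $\beta>0$. Then \eqref{eq:Pitt} fails for
$X=\ell^{p_0}$. Indeed, let
\[
f(x)=\sum_n|n|^{-d/r}\psi(x-n)e_n,
\quad\text{so that}\quad
\|\wh f(\xi)\|_X=|\wh\psi(\xi)|\,L_N^{1/r}.
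\]
Since $\gamma<d/q$ and $d/r-\beta=d/p$, we have
\[
\|\wh f\|_{L^q(\R^d,|\cdot|^{-\gamma q};X)}\eqsim L_N^{1/r},\qquad
\|f\|_{L^p(\R^d,|\cdot|^{\beta p};X)}\eqsim L_N^{1/p}.
\]
As $\beta>0$ gives $1/r>1/p$, the inequality is again violated for large $N$.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:main}\,{\upshape(c)}]
If $\gamma<\gamma_0$, then $r>m$ by \eqref{eq:dict}. Since $r\le\min\{p,q'\}$ by
\eqref{eq:r}, this forces $r>m=p_0$, and Example \ref{ex:one} applies. Suppose
next that $\gamma=\gamma_0$ and that (b) does not apply. Then $p,q'\ge p_0$, so
$r=m=p_0$. Moreover $(p,q)\ne(p_0,p_0')$, so $\gamma>0$ or $\beta>0$ by
\eqref{eq:r}. Hence Example \ref{ex:one} or Example \ref{ex:two} applies.
\end{proof}

\begin{remark}\label{rem:gap}
For $\gamma=\gamma_0$, Example \ref{ex:one} covers the first segment in
\eqref{eq:segments} and Example \ref{ex:two} covers the second. For instance, take
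$d=1$, $p=p_0=\frac43$, $q=2$, $\beta=0$, $\gamma=\frac14$ and $X=\ell^4$, which
falls under (iii). In Example \ref{ex:one} the left-hand side of \eqref{eq:Pitt}
then grows like $(\log N)^{1/2}$, and the right-hand side like $(\log N)^{1/4}$.

The first segment enters \cite{DV} in Case 2 of the proof of Theorem 5.4. There
the diagonal estimate, Theorem 5.1, is used with $\beta=0$, and this is not
available when $p=p_0<2$, as \cite[Remark 5.3]{DV} shows. The second segment is
derived from the first by duality in \cite[Theorem 5.6]{DV}.
\end{remark}

\end{document}
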